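\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Minimal Graphs in the Hyperbolic Space]
{Boundary Regularity without Loss\\ for Minimal Graphs in the Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Q. Han and X. Jiang \cite{HJ} proved that an odd-dimensional minimal graph in the hyperbolic space with a $C^{\ell,\alpha}$ asymptotic boundary is a polynomial in the logarithm of the height $t$, with coefficients in $C^{\ell,\epsilon}$ for every $\epsilon<\alpha$. We show that all coefficients can be taken in $C^{\ell,\alpha}$ once $\log t$ is replaced, in the linear term, by the operator $\log(t\sqrt{-\Delta})$. We characterize the boundaries for which no replacement is needed, and we prove an expansion without loss when the boundary is regular at a single point. For smooth boundaries, we find the exact radius of convergence of the series of logarithms. The results hold in every codimension.
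\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Anderson \cite{An} constructed complete area-minimizing currents in the hyperbolic space with a prescribed boundary at infinity. Hardt and Lin \cite{HL} initiated the study of their regularity near that boundary. Lin \cite{Lin} reduced the higher regularity of hypersurfaces to a singular elliptic equation, by writing them as graphs over a vertical half-space.

We consider such graphs in an arbitrary codimension $d\ge1$. Write points of $\mathbb H^{n+d}$ as $(y,x)$, with $y=(y',t)\in\R^{n-1}\times(0,\infty)$ and $x\in\R^d$. The metric is $t^{-2}(|dy|^2+|dx|^2)$. The graph $x=u(y)$ is minimal and asymptotic to $x=\varphi(y')$ if
\begin{align}
g^{ij}(Du)u_{ij}-\frac{n}{t}u_t&=0\quad\text{in }B_R^+,\label{eq-main}\\
u&=\varphi\quad\text{on }B_R',\label{eq-bdry}
\end{align}
where $(g^{ij})$ is the inverse of $(\delta_{ij}+u_i\cdot u_j)$. Throughout the paper, $n\ge3$ is odd, and a {\it solution} is a function $u\in C(\bar B_R^+;\R^d)\cap C^\infty(B_R^+;\R^d)$ satisfying \eqref{eq-main}-\eqref{eq-bdry}.

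For $d=1$, Lin \cite{Lin} and Tonegawa \cite{To} showed that $u$ inherits the regularity of $\varphi$ up to $C^{n,\alpha}$, and that there is an obstruction at the next order. Han and Jiang \cite{HJ} proved that {\it if $\varphi\in C^{\ell,\alpha}$, with $\ell\ge n+1$ and $\alpha\in(0,1)$, then}
\be\label{eq-HJ}
u=w_0+w_1\log t+\cdots+w_m(\log t)^m,
\ee
{\it where $w_0,\dots,w_m$ are $C^{\ell,\epsilon}$ up to $\{t=0\}$ for every $\epsilon<\alpha$.} They also proved that {\it if $\varphi$ is smooth, then $u$ is a smooth function of $y'$, $t$, and $t^n\log t$}, and they treated analytic $\varphi$ in \cite{HJ2}. Jiang and Xie \cite{JX1,JX2} extended this theory to area-minimizing currents of higher codimension, with the same loss from $\alpha$ to $\epsilon$. For linear equations of this type, see Han and Xie \cite{HX}.

In this paper, we identify the source of the loss and remove it. We work in a scale containing the H\"older and Zygmund spaces. For $\gamma>0$ and $b\in\R$, set
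$$\omega(r)=\omega_{\gamma,b}(r)=r^\gamma(1+|\log r|)^b.$$
Let $\osc_k(f;E)$ be the distance in $L^\infty(E)$ from $f$ to the polynomials of degree at most $k$. We write $f\in\Lambda^{\gamma,b}(\Omega)$ if $f$ is continuous and $\osc_{[\gamma]}(f;B_r(y))\le C\omega(r)$ for small $r$, locally uniformly in $y\in\Omega$. A subscript $c$ indicates compact support. For $\alpha\in(0,1)$, we have $\Lambda^{\ell+\alpha,0}=C^{\ell,\alpha}$. We denote by
$$\cL=\log\sqrt{-\Delta}$$
the operator on $\R^n$ with symbol $\log|\xi|$; see Chen and Weth \cite{CW}. Finally, we set $I_0=0$ and, for $j\ge1$, we let $I_j$ be the least even integer larger than $jn$.

\begin{theorem}\label{thm-lossless}
Let $u$ be a solution with $\varphi\in\Lambda^{\gamma,b}(B_R')$, for some $\gamma\ge n+1$ and $b\in\R$. Let $m$ be the largest integer with $I_m\le\gamma$. Then, for any $R_0\in(0,R)$, there exist $w_0,\dots,w_m\in\Lambda_c^{\gamma,b}(\R^n)$, even in $t$, such that
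\be\label{eq-lossless}
u=w_0+(\log t+\cL)w_1+\sum_{j=2}^mw_j(\log t)^j\quad\text{in }B_{R_0}^+,
\ee
and
\be\label{eq-vanish}
\partial_t^iw_j(\cdot,0)=0\quad\text{for }1\le j\le m\text{ and }0\le i<I_j.
\ee
In particular, if $\varphi\in C^{\ell,\alpha}$, then $w_0,\dots,w_m\in C^{\ell,\alpha}$.
\end{theorem}

The operator in \eqref{eq-lossless} is suggested by the linearized equation $\Delta h-nh_t/t=0$. Its bounded solution with boundary value $e^{i\xi\cdot y'}$ is expressed by a Bessel function of $t|\xi|$, in which the logarithm occurs as $\log t+\log|\xi|$. The decomposition \eqref{eq-HJ} separates these two terms and places $\cL w_1$ in $w_0$. Since $\cL$ maps $\Lambda_c^{\gamma,b}$ into $\Lambda^{\gamma,b+1}$, Theorem \ref{thm-lossless} implies the decomposition of Han and Jiang. The next result determines when \eqref{eq-HJ} holds in a given space.

\begin{theorem}\label{thm-iff}
Let $u$ be a solution, $\gamma>n+1$, and $b\in\R$. The following are equivalent:

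$\operatorname{(i)}$ $\varphi\in\Lambda^{\gamma,b-1}(B_R')$;

$\operatorname{(ii)}$ for any $R_0\in(0,R)$, \eqref{eq-HJ} holds in $B_{R_0}^+$ for some $m$ and some $w_0,\dots,w_m\in\Lambda^{\gamma,b}(\R^n)$.
\end{theorem}

Thus \eqref{eq-HJ} holds with $C^{\ell,\alpha}$ coefficients if and only if $D^\ell\varphi$ has, locally, the modulus of continuity $Cr^\alpha/|\log r|$.

Both theorems come from an estimate at one boundary point. There, no loss occurs even with the ordinary logarithm, and $\varphi$ needs only to be continuous elsewhere.

\begin{theorem}\label{thm-point}
Let $u$ be a solution with $R=1$ and $|u|\le M$, and let $\gamma>0$ be a noninteger. Assume $|\varphi-p|\le M|y'|^\gamma$ in $B_1'$, for some polynomial $p$ of degree at most $[\gamma]$. Then, there exists a linear combination $Q$ of the functions
\be\label{eq-monomials}
y'^\beta t^i(\log t)^j,\quad i\text{ even},\ i\ge I_j,
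\ee
with $|\beta|+i\le[\gamma]$, such that
$$|u-Q|\le C|y|^\gamma\quad\text{in }B_1^+.$$
The constant $C$ and the coefficients of $Q$ are bounded in terms of $n$, $d$, $\gamma$, and $M$.
\end{theorem}

If $\varphi$ is smooth, Theorem \ref{thm-lossless} yields the expansion
\be\label{eq-expansion}
u\sim\sum_{j\ge0}\ \sum_{i\ge I_j,\ i\text{ even}}c_{i,j}(y')t^i(\log t)^j,
\ee
with smooth coefficients; compare \cite{GW,HJ}. We define $\kappa=\kappa(y')\ge0$ by
$$\kappa^2=(n+1)^2\,c_{n+1,1}^T(I+D\varphi\,D\varphi^T)^{-1}c_{n+1,1}.$$

\begin{theorem}\label{thm-smooth}
Let $u$ be a solution with $\varphi\in C^\infty(B_R')$, and let $R_0\in(0,R)$. Then, there exists a smooth function $U$ on
$$\{(y',t,S)\in B_{R_0}'\times\R\times\mathbb C:\ \kappa(y')^2S^2\notin[1,\infty)\},$$
holomorphic in $S$, such that
\be\label{eq-U}
u(y',t)=U(y',t,t^n\log t)\quad\text{for }y'\in B'_{R_0}\text{ and small }t>0.
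\ee
Moreover, for any odd $j=2i+1$,
\be\label{eq-top}
c_{jn+1,j}=\frac{n+1}{jn+1}\binom{2i}{i}\Big(\frac\kappa2\Big)^{2i}c_{n+1,1}.
\ee
Hence, for every smooth $U$ satisfying \eqref{eq-U}, the Taylor series of $\partial_tU(y',0,S)$ at $S=0$ has radius of convergence exactly $1/\kappa(y')$.
\end{theorem}

Jiang and Xie \cite[Theorem 7.4]{JX1} already represented $u$, for smooth $\varphi$, by a convergent series in $t^n\log t$. The contribution of Theorem \ref{thm-smooth} is the explicit domain and its sharpness. By \eqref{eq-top}, infinitely many powers of $\log t$ occur wherever the first one does. We will also see that each order $I_j$ is attained.

We now compare our method with the earlier ones. The proofs in \cite{HJ,JX1} integrate an ordinary differential equation along each vertical line. We use instead the compactness method for pointwise estimates of Caffarelli \cite{Ca} and Savin \cite{Sa1}, with polynomials replaced by combinations of \eqref{eq-monomials}. We then glue the local approximations by Whitney's construction. The operator $\cL$ arises at this step, since the approximation at the scale $r$ is controlled in terms of $\log(t/r)$ rather than $\log t$.

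The paper is organized as follows. In Section \ref{sec-Setup}, we construct approximate solutions. In Section \ref{sec-Linear}, we linearize the equation without a gradient bound. In Section \ref{sec-Point}, we prove Theorem \ref{thm-point}. In Section \ref{sec-Decomp}, we prove Theorems \ref{thm-lossless} and \ref{thm-iff}. In Section \ref{sec-Smooth}, we prove Theorem \ref{thm-smooth}. The appendix contains the properties of $\Lambda^{\gamma,b}$ that we use.

\section{The Setup}\label{sec-Setup}

In this section, we study \eqref{eq-main} on finite combinations of the functions \eqref{eq-monomials}.

We identify $a\in\R^{n-1}$ with $(a,0)$, write $\|f\|_E$ for the supremum norm on $E$, and let the indices $\sigma,\tau$ run from $1$ to $n-1$. Set
$$L_u=g^{ij}(Du)\partial_{ij}-\frac nt\partial_t,\qquad\cM(u)=L_uu.$$
The equation $\cM(u)=0$ is invariant under translations in $y'$ and $x$, and under $u\mapsto u(r\,\cdot)/r$. Since $0<(g^{ij})\le I$, we have, for any $u$ and any $a\in\R^{n-1}$,
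\be\label{eq-barrier}
L_u|y-a|^2\le0,\qquad L_ut^2\le2-2n<0.
\ee
For a $d\times(n-1)$ matrix $A$, we write $g^{ij}(A)$ and $L_A$ for the objects associated with $u=Ay'$. Thus,
$$L_A=\Delta_A+\partial_t^2-\frac nt\partial_t,\qquad\Delta_A=g^{\sigma\tau}(A)\partial_{\sigma\tau}.$$

Let $\cP^l$ be the span, with coefficients in $\R^d$, of the functions \eqref{eq-monomials} with $|\beta|+i=l$. Let $\cF^l$ be the span of $y'^\beta t^{i-2}(\log t)^j$, with the same conditions on $\beta,i,j$ and, in addition, $i\ge2$ and $(i,j)\ne(n+1,1)$. Set
$$\cP_k=\cP^0\oplus\cdots\oplus\cP^k,\qquad\cH_k(A)=\{H\in\cP_k:L_AH=0\}.$$
These two spaces are finite dimensional, are contained in $C^2(\bar B_1^+)$, and are invariant under dilations and under translations in $y'$.

We write $f=O_*(r^\lambda)$ if $|f|\le Cr^\lambda$ in $B_r^+$ and $|D^\mu f|\le C_{\mu,c}r^{\lambda-\mu}$ in $B_r^+\cap\{t\ge cr\}$, for all $\mu\ge1$ and $c>0$. By scaling and the equivalence of norms, any $P\in\cP_k$ satisfies
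\begin{gather}
D^\mu P=\|P\|_{B_r^+}\,O_*(r^{-\mu})\quad\text{for }\mu\le2,\label{eq-inverse}\\
\|P\|_{B_r^+}\le C(r/s)^k\big(1+\log(r/s)\big)^k\|P\|_{B_s^+}\quad\text{for }s\le r.\label{eq-growth}
\end{gather}

\begin{lemma}\label{lem-linear}
Let $F\in\cF^l$, and let $p$ and $q$ be homogeneous polynomials in $y'$ of degrees $l$ and $l-n-1$, with $q=0$ if $l\le n$. Then, there exists a unique $P\in\cP^l$ such that $L_AP=F$, $P(\cdot,0)=p$, and $q$ is the coefficient of $t^{n+1}$. It is linear in $(F,p,q)$ and analytic in $A$. If $F=0$, then $P$ has degree at most one in $\log t$, and the coefficient of $t^{n+1}\log t$ is $\lambda_n\Delta_A^{(n+1)/2}p$, for a constant $\lambda_n\ne0$. Moreover, $L_A\cP^l\subset\cF^l$.
\end{lemma}

\begin{proof}
With $\lambda=\log t$, write $P=\sum t^ip_i(y',\lambda)$ and $F=\sum t^{i-2}f_i(y',\lambda)$, with $i$ even. Then, $L_AP=F$ reads
$$(i+\partial_\lambda)(i-n-1+\partial_\lambda)p_i=f_i-\Delta_Ap_{i-2}\quad\text{for }i\ge2.$$
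For $i\ne n+1$, the operator on the left is invertible on polynomials in $\lambda$ of any given degree. For $i=n+1$, the right-hand side is independent of $\lambda$, and $p_{n+1}=q+\lambda q_1$ is a solution exactly when $(n+1)q_1$ equals it. All assertions follow from this recursion.
\end{proof}

\begin{lemma}\label{lem-formal}
Let $Q=\sum Q^l\in\cP_k$, with $Q^l\in\cP^l$ and $Q^1=Ay'$. Then, $\cM(Q)=\sum_{l\ge2}F^l$ near the origin, where $F^l\in\cF^l$ and $F^l-L_AQ^l$ is an analytic function of $Q^1,\dots,Q^{l-1}$. If $F^l=0$ for $l\le k$, then $\cM(Q)=O_*(r^{k-1-\epsilon})$ for any $\epsilon>0$ and $r\le1$, uniformly for bounded $Q$.
\end{lemma}

\begin{proof}
Set $S=t^n\log t$. Then, $Q=Q(y',0)+tV(y',t,S)$, for a polynomial $V$ which is odd under $(t,S)\mapsto(-t,-S)$. On functions of $(y',t,S)$, the operator $t\partial_t$ acts as
\be\label{eq-theta}
\vartheta=t\partial_t+(nS+t^n)\partial_S,
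\ee
which preserves the parity. Hence, $Q_t=V+\vartheta V$ is an odd polynomial, and $Q_\sigma$ is an even one. It follows that
$$\Phi=t\cM(Q)=(\vartheta-n)Q_t+(g^{nn}-1)\vartheta Q_t+2tg^{\sigma n}Q_{\sigma t}+tg^{\sigma\tau}Q_{\sigma\tau}$$
is an odd real analytic function of $(y',t,S)$. Its Taylor series has no monomial $y'^\beta S$. Indeed, $(\vartheta-n)S=t^n$, the second term is $O(|Q_t|^2|\vartheta Q_t|)$, and the last two terms are divisible by $t$. Therefore, each monomial of $\Phi$, divided by $t$, belongs to some $\cF^l$.

Give $y_1,\dots,y_n$ the weight $1$ and $S$ the weight $n$. The difference $g^{ij}(DQ)-g^{ij}(A)$ has only terms of weights $\mu\ge1$, and these depend only on $Q^1,\dots,Q^{\mu+1}$. This gives the assertion on $F^l-L_AQ^l$.

If $F^l=0$ for $l\le k$, then near the origin $\Phi$ is a finite sum of analytic functions multiplied by monomials which have weight at least $k$ and are divisible by $t$ or $S$. Since $S/t=O_*(r^{n-1-\epsilon})$ for any $\epsilon>0$, the estimate follows.
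\end{proof}

We call $Q\in\cP_k$ a {\it $k$-jet} if $F^l=0$ for $2\le l\le k$. Let $k\ge2$. By the two lemmas, any $(k-1)$-jet becomes a $k$-jet after adding an element of $\cP^k$ of controlled size. A $k$-jet remains one after adding an element of $\cP^k\cap\cH_k(A)$.

\begin{lemma}\label{lem-residual}
Let $k\ge2$, $\epsilon\in(0,1/2)$, and $r\le1$. Let $Q$ be a $k$-jet with $Q^1=Ay'$ and with coefficients bounded by $M$, and let $H\in\cH_k(A)$ satisfy $\|H\|_{B_r^+}\le Mr^{k-\epsilon}$. Then,
\begin{gather}
D^\mu(Q+H-Q^0-Ay')=O_*(r^{2-\epsilon-\mu})\quad\text{for }\mu\le2,\label{eq-flat}\\
\cM(Q+H)=O_*(r^{k-1-2\epsilon}).\label{eq-residual}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|Q-Q^0-Ay'\|_{B_r^+}\le Cr^2$, so \eqref{eq-flat} follows from \eqref{eq-inverse}. Since $L_AH=0$,
\begin{align*}
\cM(Q+H)=\cM(Q)&+\big[g^{ij}(DQ+DH)-g^{ij}(DQ)\big]Q_{ij}\\
&+\big[g^{ij}(DQ+DH)-g^{ij}(A)\big]H_{ij}.
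\end{align*}
The first two terms are $O_*(r^{k-1-\epsilon})$, and the last is $O_*(r^{1-\epsilon}r^{k-2-\epsilon})$.
\end{proof}

\section{The Linearization}\label{sec-Linear}

In this section, we show that small perturbations of approximate solutions are governed by $L_A$. As $u$ is only assumed continuous up to the boundary, $L_u$ need not be uniformly elliptic.

We begin in the interior. The next lemma is a variant of the flatness theorems of White \cite{Wh} and Savin \cite{Sa2}. That confinement to a thin slab controls the area is the theme of Colding and Minicozzi \cite{CM}, and of Jiang and Xie \cite{JX2}. We include a short proof for smooth graphs.

\begin{lemma}\label{lem-interior}
Let $u_\nu$ be smooth solutions of \eqref{eq-main} in an open set $\Omega\subset\{t>0\}$, converging uniformly to $Ay'$. Then, they converge in $C^\infty_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
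Fix $\bar B_{2\rho}(y_0)\subset\Omega$, and let $\Sigma$ be the graph of $u_\nu$ over $B_{2\rho}(y_0)$, with the Euclidean metric. By \eqref{eq-main}, its mean curvature vector satisfies $|\vec H|\le n/t\le C$. Set $z=x-Ay'$, and choose positive $\delta=\delta_\nu\to0$ with $|z|\le\delta$ on $\Sigma$. Consider
$$\psi=2\rho^2-|y-y_0|^2+\delta^{-1}|z|^2.$$
For large $\nu$, $\psi_+$ has compact support in $\Sigma$, and $\psi\ge\rho^2$ over $B_\rho(y_0)$. Moreover, $\Delta_\Sigma\psi\ge2\delta^{-1}|\nabla z|^2-C$. Since $\int_\Sigma\psi_+\Delta_\Sigma\psi\le0$, we get
\be\label{eq-tilt}
\int_\Sigma\psi_+|\nabla z|^2\le C\delta\int_\Sigma\psi_+.
\ee
Let $J$ be the Jacobian of the projection $(y,x)\mapsto y$ on $\Sigma$. Both $J$ and $|\nabla z|^2$ are continuous functions of the tangent plane. The latter vanishes only at the plane $\Pi=\{z=0\}$, where $J=J_0>0$. By the compactness of the Grassmannian, for any $\eta>0$,
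$$1\le(1+\eta)J/J_0+C_\eta|\nabla z|^2.$$
As $\Sigma$ is a graph, $\int_\Sigma\psi_+J\le C$. Hence, \eqref{eq-tilt} gives first $\int_\Sigma\psi_+\le C$, and then $\int_\Sigma\psi_+|\nabla z|^2\to0$. Therefore, uniformly for Borel sets $E\subset B_\rho(y_0)$, the area of $\Sigma$ over $E$ is at most the area of $\Pi$ over $E$ plus $o(1)$.

Allard's theorem \cite{Al} gives an $\eta>0$ with the following property: if $X\in\Sigma$, $s|\vec H|\le\eta$, and $\Sigma\cap B_s(X)$ has no boundary in $B_s(X)$ and has area at most $1+\eta$ times that of a flat disk of radius $s$, then $\Sigma\cap B_{\eta s}(X)$ is a $C^{1,1/2}$ graph with a bounded scaled norm. It applies with a fixed small $s$ at all points over $B_{\rho/2}(y_0)$. Thus, the tangent planes converge to $\Pi$, and $u_\nu$ is locally bounded in $C^{1,1/2}$. The Schauder estimates finish the proof.
\end{proof}

\begin{lemma}\label{lem-compact}
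Let $u_\nu$ be solutions in $B_1^+$, let $Q_\nu\to Ay'$ in $C^2(\bar B_1^+)$, and let $\delta_\nu\to0$ be positive. Assume
$$\|u_\nu-Q_\nu\|_{B_1^+}\le\delta_\nu,\qquad\|u_\nu-Q_\nu\|_{B_1'}+\|\cM(Q_\nu)\|_{B_1^+}=o(\delta_\nu).$$
Then, a subsequence of $(u_\nu-Q_\nu)/\delta_\nu$ converges uniformly in $B_{3/4}^+$ to a function $h$ with $L_Ah=0$ and $|h|\le5t$.
\end{lemma}

\begin{proof}
We drop the index and set $w=u-Q$. Then,
\be\label{eq-difference}
L_uw=-\cM(Q)+\big[g^{ij}(DQ)-g^{ij}(Du)\big]Q_{ij}.
\ee
Set $\Theta=\min\{|Dw|,1\}$. Since $g^{ij}$ is bounded and locally Lipschitz, and $D^2Q\to0$, we have $|L_uw|\le o(\delta)+o(1)\Theta$. By Lemma \ref{lem-interior} and the interior $W^{2,p}$ estimates, a subsequence of $w/\delta$ converges locally uniformly in $B_1^+$ to a solution of $L_Ah=0$.

To reach the boundary, we note that
$$g^{ij}(Du)w_i\cdot w_j\ge\frac{|Dw|^2}{1+|Du|^2}\ge c\,\Theta^2.$$
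Hence, in all of $B_1^+$,
$$L_u|w|^2\ge2c\,\Theta^2-2\delta\big(o(\delta)+o(1)\Theta\big)\ge-o(\delta^2).$$
For $|a|\le3/4$, consider $f=\delta^{-2}|w|^2-16|y-a|^2-t^2$. By \eqref{eq-barrier}, $L_uf>0$ for large $\nu$, so $f$ has no interior maximum. On $\partial B_1^+$, we have $f\le o(1)$. Taking $y'=a$, we obtain $\delta^{-2}|w|^2\le o(1)+17t^2$ in $B_{3/4}^+$. This gives the uniform convergence and the bound on $h$.
\end{proof}

For the limit equation, we use Weinstein's correspondence \cite{We}.

\begin{lemma}\label{lem-harmonic}
Assume $L_Ah=0$ and $|h|\le5t$ in $B_{3/4}^+$. Then, for any $k$, there exists an $H\in\cH_k(A)$ such that $|h-H|\le C|y|^{k+1}$ in $B_{1/2}^+$, where $C$ depends only on $n$, $d$, $k$, and a bound on $|A|$.
\end{lemma}

\begin{proof}
For $\zeta\in\R^{n+3}\setminus\{0\}$, set $f(y',\zeta)=|\zeta|^{-n-1}h(y',|\zeta|)$. A computation shows $(\Delta_A+\Delta_\zeta)f=0$. Moreover, $|f|\le5|\zeta|^{-n}$, so $f$ is integrable. Cutting off a test function in $\{|\zeta|<s\}$ produces an error $O(s^{-n}s^{-2}s^{n+3})=O(s)$. Hence, the equation holds across $\{\zeta=0\}$, and $f$ is smooth with interior estimates. Thus, $h$ is $t^{n+1}$ times a smooth function even in $t$. Its Taylor polynomial of degree $k$ is the desired $H$.
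\end{proof}

\section{Regularity at a Boundary Point}\label{sec-Point}

In this section, we prove Theorem \ref{thm-point} together with a version which allows integer exponents. We will repeatedly use that, for $0<s\le r\le1$ and any $\eta>0$,
\be\label{eq-omega}
C_\eta^{-1}(s/r)^{\gamma+\eta}\le\omega(s)/\omega(r)\le C_\eta(s/r)^{\gamma-\eta}.
\ee

\begin{theorem}\label{thm-scale}
Let $\gamma\ge2$, $k=[\gamma]$, $b\in\R$, and fix an $\epsilon>0$ with $\gamma<k+1-4\epsilon$. Let $u$ be a solution with $R=1$ and $|u|\le M$, and assume
$$\osc_k(\varphi;B_r')\le M\omega(r)\quad\text{for }0<r\le1.$$
Then, there exist a $k$-jet $Q$, with $Q^1=Ay'$, and functions $H_r\in\cH_k(A)$ such that
\be\label{eq-scale}
\|u-Q-H_r\|_{B_r^+}\le C\omega(r),\quad\|H_r\|_{B_r^+}\le Cr^{k-\epsilon}\quad\text{for }0<r\le1.
\ee
If $\gamma$ is not an integer, we can take $H_r=0$. Moreover, for any $\mu$ and all small $r$,
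\be\label{eq-scale-D}
|D^\mu(u-Q-H_r)|\le C_\mu\,\omega(r)r^{-\mu}\quad\text{in }B_{r/2}\cap\{t\ge r/8\}.
\ee
The constants, the coefficients of $Q$, and the smallness of $r$ are controlled by $n,d,\gamma,b,\epsilon,M$, and $\mu$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm-point} and \ref{thm-scale}]
We argue by induction on $k=[\gamma]$, and we prove Theorem \ref{thm-point} with $Q$ a $k$-jet. For $\gamma>2$, that theorem is the noninteger case of Theorem \ref{thm-scale} with $b=0$.

{\it Step 1. The case $\gamma<2$.} Here, $p$ is affine, $|p|\le2M$, and $L_u(u-p)=0$. For any $s\in(0,1)$, we have
$$|u-p|\le3M(s^\gamma+s^{\gamma-2}|y|^2)\quad\text{on }\partial B_1^+.$$
By \eqref{eq-barrier} and the maximum principle, applied to $e\cdot(u-p)$ for unit vectors $e$, the same estimate holds in $B_1^+$. We take $s=|y|$ and $Q=p$.

{\it Step 2. A first approximation.} Let $k\ge2$, and let $p_r$ realize $\osc_k(\varphi;B_r')$. Then, $\|p_r-p_{r/2}\|_{B'_{r/2}}\le Cr^{k-\epsilon}$. Along dyadic $r$, the coefficients of $p_r$ of degree $l<k$ converge at the rate $r^{k-\epsilon-l}$, and those of degree $k$ are $O(r^{-\epsilon})$. Hence, $|\varphi-p|\le C|y'|^{k-\epsilon}$ for a polynomial $p$ of degree at most $k-1$. We apply Theorem \ref{thm-point} with the exponent $k-\epsilon$, and extend the resulting $(k-1)$-jet to a $k$-jet $Q$. Then, $\|u-Q\|_{B_r^+}\le Cr^{k-\epsilon}$. Set
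$$E(r)=\min_{H\in\cH_k(A)}\|u-Q-H\|_{B_r^+},$$
and let $H_r$ be a minimizer. Then, $E$ is nondecreasing, and $E(r)+\|H_r\|_{B_r^+}\le Cr^{k-\epsilon}$.

{\it Step 3. The decay of $E$.} We claim that there exist $\theta\in(0,1/2)$, $K$, and $r_0$ such that
\be\label{eq-decay}
E(\theta r)\le\theta^{k+1-\epsilon}E(r)+K\omega(r)\quad\text{for }r\le r_0.
\ee
The value of $\theta$ is fixed below. If the claim fails for this $\theta$, there are solutions, all satisfying the assumptions with the same $M$, and radii $r=r_\nu\to0$, for which \eqref{eq-decay} fails with $K=\nu$. In particular, $\omega(r)=o(E(r))$. We may assume that the matrices $A_\nu$ converge to some $A_\infty$.

The trace of $Q+H_r$ is a polynomial of degree at most $k$. Hence, there is another such polynomial $p$ with $|u-Q-H_r-p|\le M\omega(r)$ on $B_r'$, and then $|p|\le2E(r)$ there for large $\nu$. By Lemma \ref{lem-linear} and scaling, $p$ is the trace of some $H'\in\cH_k(A_\nu)$ with $\|H'\|_{B_r^+}\le C_1E(r)$. Set
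$$u_\nu=\frac{u(r\,\cdot)-Q^0}{r},\quad Q_\nu=\frac{(Q+H_r+H')(r\,\cdot)-Q^0}{r},\quad\delta_\nu=(1+C_1)\frac{E(r)}r.$$
Then, $\delta_\nu\to0$, $|u_\nu-Q_\nu|\le\delta_\nu$ in $B_1^+$, and $|u_\nu-Q_\nu|=o(\delta_\nu)$ on $B_1'$. By Lemma \ref{lem-residual}, $Q_\nu\to A_\infty y'$ in $C^2(\bar B_1^+)$, and
$$|\cM(Q_\nu)|\le Cr^{k-2\epsilon}\le C\omega(r)/r=o(\delta_\nu).$$
Lemmas \ref{lem-compact} and \ref{lem-harmonic} give an $H\in\cH_k(A_\infty)$ such that, along a subsequence,
$$\|(u_\nu-Q_\nu)/\delta_\nu-H\|_{B_\theta^+}\le C_2\theta^{k+1}+o(1).$$
By Lemma \ref{lem-linear}, $H$ is a limit of elements of $\cH_k(A_\nu)$. Scaling back, we obtain
$$E(\theta r)\le(1+C_1)\big(C_2\theta^{k+1}+o(1)\big)E(r).$$
The constants $C_1$ and $C_2$ do not depend on $\theta$. We fix $\theta$ with $(1+C_1)C_2\theta^\epsilon<1$ and reach a contradiction.

Since $\gamma<k+1-\epsilon$, the iteration of \eqref{eq-decay} and \eqref{eq-omega} yield $E(r)\le C\omega(r)$. This proves \eqref{eq-scale}.

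{\it Step 4. Noninteger exponents.} By \eqref{eq-scale}, $\|H_r-H_{r/2}\|_{B^+_{r/2}}\le C\omega(r)$. If $\gamma>k$, then \eqref{eq-growth} and \eqref{eq-omega} imply
$$\sum_{i\ge0}\|H_{2^{-i}r}-H_{2^{-i-1}r}\|_{B_r^+}\le C\sum_{i\ge0}2^{ik}(1+i)^k\omega(2^{-i}r)\le C\omega(r).$$
Hence, along dyadic $r$, $H_r$ converges to some $H_0\in\cH_k(A)$, and $\|H_r-H_0\|_{B_r^+}\le C\omega(r)$. Then, $\|H_0\|_{B_r^+}\le Cr^{k-\epsilon}$ for all $r$, which forces $H_0\in\cP^k$. Thus, $Q+H_0$ is a $k$-jet, and we replace $Q$ by it.

{\it Step 5. Derivatives.} Rescale $u$ and $Q+H_r$ to $B_1^+$ as in Step 3. By \eqref{eq-flat} and \eqref{eq-scale}, the rescaled $u$ is within $Cr^{1-\epsilon}$ of $Ay'$. By Lemma \ref{lem-interior}, for small $r$ it is bounded in $C^{\mu+2}$ on $B_{3/4}\cap\{t>1/16\}$. There, \eqref{eq-difference} is a linear elliptic system for the rescaled difference, with a scalar principal part and with coefficients bounded in $C^{\mu+1}$. By \eqref{eq-residual}, its right-hand side is $O(\omega(r)/r)$ in $C^{\mu+1}$. The Schauder estimates give \eqref{eq-scale-D}.
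\end{proof}

\section{The Sharp Decompositions}\label{sec-Decomp}

In this section, we glue the approximations given by Theorem \ref{thm-scale}. We extend $u$ evenly in $t$ and replace $\log t$ by $\log|t|$.

\begin{proof}[Proof of Theorem \ref{thm-lossless}]
Set $k=[\gamma]$, take $\epsilon$ as in Theorem \ref{thm-scale}, and fix $R_0<R_2<R_1<R$. After a translation and a fixed dilation, Theorem \ref{thm-scale} applies at each $a\in B'_{R_1}$, with uniform constants and with $A=D\varphi(a)$. For $r\le r_0$, with $r_0$ small, denote the resulting approximation in $B_r(a)$ by
$$Q_{a,r}=Q_a+H_{a,r}=\sum_{j=0}^mQ^{(j)}_{a,r}(\log|t|)^j.$$
Each $Q_{a,r}^{(j)}$ is a polynomial of degree at most $k$, even in $t$ and divisible by $t^{I_j}$. Set $\omega_1=\omega$ and $\omega_j(r)=r^{k+1-3\epsilon}$ for $j\ge2$.

{\it Step 1. Comparison of neighboring approximations.} Assume $|a-a'|\le Kr$ and $K^{-1}\le s/r\le K$, for a fixed $K$. We claim that, for $j\ge1$,
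\be\label{eq-compare}
|Q^{(j)}_{a,r}-Q^{(j)}_{a',s}|\le C\omega_j(r)\frac{|t|}r\quad\text{in }B_{Kr}(a).
\ee
The difference is a polynomial divisible by $t$. Hence, it suffices to bound it by $C\omega_j(r)$ on one ball of comparable size. By comparing both terms with a third one, we may assume $B_s(a')\subset B_r(a)$.

Write $Q=Q_{a,r}$, $Q'=Q_{a',s}$, $P=Q-Q'$, and $A=D\varphi(a)$. By \eqref{eq-scale}, $\|P\|_{B_s^+(a')}\le C\omega(s)$. We have
\begin{align*}
L_AP=\cM(Q)-\cM(Q')&-\big[g^{ij}(DQ)-g^{ij}(A)\big]P_{ij}\\
&-\big[g^{ij}(DQ)-g^{ij}(DQ')\big]Q'_{ij}.
\end{align*}
By \eqref{eq-inverse} and Lemma \ref{lem-residual}, in $B_s^+(a')$,
$$|L_AP|\le Cs^{k-1-2\epsilon}+Cs^{-1-\epsilon}\omega(s)\le Cs^{k-1-2\epsilon}.$$
By Lemma \ref{lem-linear} and scaling, $P=P'+P''$, with $P'\in\cH_k(A)$ and $\|P''\|_{B_s^+(a')}\le Cs^{k+1-2\epsilon}$. The same lemma gives $P'=P_0+P_1\log(t/s)$, for polynomials $P_0$ and $P_1$. By scaling, $|P_1|\le C\omega(s)$ in $B_s(a')$. Likewise, the coefficients of $P''$ with respect to the powers of $\log(t/s)$ are $O(s^{k+1-2\epsilon})$. Hence, its coefficients with respect to the powers of $\log t$ are $O(s^{k+1-3\epsilon})$. This proves \eqref{eq-compare}.

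{\it Step 2. The coefficients of the logarithms.} Let $\{\chi_\iota\}$ be a Whitney partition of unity of $\{t>0\}$. Thus, $\chi_\iota$ is supported in $B_{t_\iota/2}((a_\iota,t_\iota))$, these balls have bounded overlap, and $|D^\mu\chi_\iota|\le C_\mu t_\iota^{-\mu}$. Extend $\chi_\iota$ evenly in $t$. For $j\ge1$, set
$$w_j=\sum_\iota\chi_\iota Q^{(j)}_{a_\iota,t_\iota},$$
where the sum is over the indices with $a_\iota\in B'_{R_1}$ and $t_\iota\le r_0$. In the following, $a\in B'_{R_2}$ and $r$ is small. By \eqref{eq-compare} and $\sum\chi_\iota=1$,
\be\label{eq-wj-D}
|D^\mu(w_j-Q^{(j)}_{a,r})|\le C_\mu\omega_j(r)r^{-\mu}\quad\text{in }B_{r/2}(a)\cap\{|t|\ge r/8\}.
\ee
Now take any $y\in B_{r/2}(a)$ with $t\neq0$. We use \eqref{eq-wj-D} for the pair $(y',4|t|)$, and then \eqref{eq-compare} along the pairs $(y',2^i|t|)$ until $2^i|t|$ is comparable with $r$. Since $\gamma>1$, the sum of $\omega_j(s)/s$ over these scales $s$ is at most $C\omega_j(r)/r$. Hence,
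\be\label{eq-wj}
|w_j-Q^{(j)}_{a,r}|\le C\omega_j(r)\frac{|t|}{r}\quad\text{in }B_{r/2}(a).
\ee

{\it Step 3. The remaining term.} Set $v=u-\sum_{j\ge1}w_j(\log|t|)^j$. With $Q=Q_{a,r}$, we have
\begin{align*}
&v+w_1\log r-Q^{(0)}-Q^{(1)}\log r\\
&\qquad=(u-Q)-(w_1-Q^{(1)})\log\frac{|t|}r-\sum_{j\ge2}(w_j-Q^{(j)})(\log|t|)^j.
\end{align*}
Note that $\omega_j(r)|\log r|^j\le C\omega(r)$ for $j\ge2$. By \eqref{eq-scale} and \eqref{eq-wj}, the right-hand side is bounded by $C\omega(r)$ in $B_{r/2}(a)$. Therefore,
\be\label{eq-osc-bdry}
\osc_k(w_j;B_{r/2}(a))+\osc_k(v+w_1\log r;B_{r/2}(a))\le C\omega(r).
\ee
Next, we differentiate the same identity $k+1$ times, with $a$ and $r$ fixed, and evaluate at a point with $y'=a$ and $|t|=r/4$. By \eqref{eq-scale-D} and \eqref{eq-wj-D},
\be\label{eq-high}
|D^{k+1}w_j|+\big|D^{k+1}v+(\log|t|)D^{k+1}w_1\big|\le C\omega(|t|)|t|^{-k-1}.
\ee
We claim that, for $y$ near $\{t=0\}$, locally uniformly in $y'\in B'_{R_2}$, and for small $s$,
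\be\label{eq-osc}
\osc_k(w_j;B_s(y))+\osc_k(v+w_1\log s;B_s(y))\le C\omega(s).
\ee
If $s\ge|t|/2$, then $B_s(y)\subset B_{3s}(y')$, and we use \eqref{eq-osc-bdry} with $r=6s$. If $s<|t|/2$, then Taylor's formula and \eqref{eq-high} bound the left-hand side by
$$C(s/|t|)^{k+1}\big(1+\log(|t|/s)\big)\omega(|t|).$$
This is at most $C\omega(s)$, by \eqref{eq-omega} and $\gamma<k+1$.

{\it Step 4. Conclusion.} By \eqref{eq-osc}, $w_j\in\Lambda^{\gamma,b}(B'_{R_2}\times\R)$. We multiply each $w_j$ by a cutoff function in $C_c^\infty(B'_{R_2})$, equal to $1$ near $\bar B'_{R_0}$, and redefine $v$ accordingly. Then, $w_j\in\Lambda_c^{\gamma,b}(\R^n)$. As all functions are smooth for $t\ne0$, \eqref{eq-osc} holds for all $y$ in a neighborhood of $\bar B_{R_0}$. We write
$$v-\cL w_1=(v+w_1\log s)-(\cL w_1+w_1\log s).$$
By \eqref{eq-osc} and Lemma \ref{lem-log}, $v-\cL w_1\in\Lambda^{\gamma,b}$ in that neighborhood. Its product with an even cutoff function is the desired $w_0$.

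It remains to prove \eqref{eq-vanish}. The coefficient of $(\log|t|)^j$ in $Q_a$ is $O(|t|^{I_j})$. The one in $H_{a,r}$ is $O(r^{k-\epsilon})$ in $B_r(a)$ if $j=1$, and vanishes if $j\ge2$. By \eqref{eq-wj} with $r=4|t|$, we get $|w_j|\le C|t|^{I_j-\epsilon}$. Since $w_j\in C^{k-1}$ and $I_j\le k$, \eqref{eq-vanish} follows.
\end{proof}

If $\varphi\in C^{n+1,\alpha}$, Theorem \ref{thm-point} shows that $u(y',t)$ is, for each $y'$, a combination of the functions $t^i(\log t)^j$ with $i\le n+1$, up to $o(t^{n+1})$. The coefficients $c_{i,j}(y')$ of such a combination are unique. For the converse in Theorem \ref{thm-iff}, we need the ellipticity of the local term $c_{n+1,1}$, which is well known; see \cite{GR}.

\begin{lemma}\label{lem-obstruction}
If $\varphi\in C^{n+1,\alpha}$, then
$$c_{n+1,1}=\lambda_n\big(\Delta_A^{(n+1)/2}\varphi\big)\big|_{A=D\varphi}+\mathcal R(D\varphi,\dots,D^n\varphi),$$
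where $\lambda_n\neq0$ and $\mathcal R$ is real analytic.
\end{lemma}

\begin{proof}
Let $Q$ be the $(n+1)$-jet of $u$ at a boundary point. Its trace is the Taylor polynomial of $\varphi$. By Lemmas \ref{lem-linear} and \ref{lem-formal}, $Q^1,\dots,Q^n$ and $L_AQ^{n+1}$ are analytic functions of $D\varphi,\dots,D^n\varphi$ at that point. We now apply Lemma \ref{lem-linear} to $Q^{n+1}$ and use the linearity in $(F,p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iff}]
If (i) holds, we apply Theorem \ref{thm-lossless} with $b-1$ in place of $b$. By Lemma \ref{lem-log}, $w_0+\cL w_1\in\Lambda^{\gamma,b}$, and (ii) follows.

Assume (ii), and set $\gamma_0=\gamma-n-1>0$. We expand the coefficients in \eqref{eq-HJ} in $t$ up to the order $n+1$. By the uniqueness of the expansion and Lemma \ref{lem-dyadic},
\be\label{eq-apriori}
\varphi=w_0(\cdot,0)\in\Lambda^{\gamma,b},\qquad c_{n+1,0}=\frac{\partial_t^{n+1}w_0(\cdot,0)}{(n+1)!}\in\Lambda^{\gamma_0,b}.
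\ee
Hence, Theorem \ref{thm-lossless} applies and gives a decomposition \eqref{eq-lossless}, whose coefficients we denote by $\widetilde w_j\in\Lambda_c^{\gamma,b}$. By the uniqueness again, for any $s>0$,
$$(n+1)!\,(c_{n+1,0}+c_{n+1,1}\log s)=\big[\partial_t^{n+1}\widetilde w_0+(\cL+\log s)\partial_t^{n+1}\widetilde w_1\big]_{t=0}.$$
By Lemma \ref{lem-log} with the exponent $\gamma_0$,
$$\osc_{[\gamma_0]}\big(c_{n+1,0}+c_{n+1,1}\log s;B_s'(a)\big)\le C\omega_{\gamma_0,b}(s).$$
By \eqref{eq-apriori}, $c_{n+1,0}$ alone satisfies the same estimate. We subtract and divide by $|\log s|$ to obtain $c_{n+1,1}\in\Lambda^{\gamma_0,b-1}$.

We now regard Lemma \ref{lem-obstruction} as a linear equation of order $n+1$ for each component of $\varphi$. By \eqref{eq-apriori}, its coefficients and the term $\mathcal R$ belong to $C^{\gamma_0+1-\eta}$ for any small $\eta>0$. Lemma \ref{lem-Schauder} yields $\varphi\in\Lambda^{\gamma,b-1}$.
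\end{proof}

\section{The Series of Logarithms}\label{sec-Smooth}

In this section, we assume that $\varphi$ is smooth. We sum the logarithms in \eqref{eq-expansion} by solving ordinary differential equations in $S=t^n\log t$.

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
{\it Step 1. The formal equations.} We apply Theorem \ref{thm-lossless} with arbitrarily large $\gamma$, and expand $w_0+\cL w_1,w_1,\dots,w_m$ in $t$. This gives \eqref{eq-expansion}. By uniqueness, the coefficients do not depend on $\gamma$ and hence are smooth. For the same reason, the expansion can be differentiated any number of times. In the ring of formal power series in $(t,S)$ with coefficients smooth in $y'$, we then have
$$u\sim\varphi+\sum_{l\ge1}t^lU_l(y',S),\qquad U_l=\sum_{j\ge0}c_{jn+l,j}S^j,$$
where absent coefficients are zero. By \eqref{eq-theta}, $u_t\sim\sum_{l\ge1}t^{l-1}V_l$, with
\be\label{eq-UV}
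V_l=(l+nS\partial_S)U_l+\partial_SU_{l-n}.
\ee
Here, $U_l=0$ for $l\le0$. Set $h=(I+D_{y'}u\,D_{y'}u^T)^{-1}$, so that $1/g^{nn}=1+h(u_t,u_t)$. Then, \eqref{eq-main} reads
\be\label{eq-ODE}
\vartheta u_t=n\big(1+h(u_t,u_t)\big)u_t-t\,\frac{2g^{\sigma n}u_{\sigma t}+g^{\sigma\tau}u_{\sigma\tau}}{g^{nn}}.
\ee
By Cramer's rule, each $g^{ij}/g^{nn}$ is a polynomial in $u_t$ with coefficients smooth in $D_{y'}u$. Note that $D_{y'}u-D\varphi$ is divisible by $t$ in our ring. Let $h_0$ be the value of $h$ at $D\varphi$.

The coefficient of $t^0$ in \eqref{eq-ODE} is
$$S\partial_SV_1=\big(1+h_0(V_1,V_1)\big)V_1.$$
A formal solution without a constant term is determined by its linear term, which here is $(n+1)c_{n+1,1}S$. A direct check then gives
\be\label{eq-V1}
V_1=\frac{(n+1)c_{n+1,1}S}{\sqrt{1-\kappa^2S^2}}.
\ee
With \eqref{eq-UV}, this proves \eqref{eq-top}. For $l\ge2$, the coefficient of $t^{l-1}$ is
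\be\label{eq-Vl}
(l-1-n+nS\partial_S-nS^2B)V_l=R_l.
\ee
Here, $S^2Bz=h_0(V_1,V_1)z+2h_0(V_1,z)V_1$. The term $R_l$ is a polynomial, with coefficients smooth in $y'$, in $U_i$ and $V_i$ for $i<l$ and in their derivatives.

{\it Step 2. Holomorphic continuation.} Set
$$\mathcal D=\{(y',S)\in B_R'\times\mathbb C:\kappa(y')^2S^2\notin[1,\infty)\}.$$
This set is open, and its slices in $S$ are star-shaped. Let $\cO$ be the class of smooth functions on $\mathcal D$ which are holomorphic in $S$. We identify them with their Taylor series at $S=0$. For $\lambda\ge1$, the operator $\lambda+nS\partial_S$ is invertible on formal series. Its inverse preserves $\cO$, since it is given by
$$f\mapsto\int_0^1\rho^{\lambda-1}f(y',\rho^nS)\,d\rho.$$
By \eqref{eq-V1} and \eqref{eq-UV}, $V_1$, $U_1$, and $B$ belong to $\cO$. Let $\Psi$ solve $\partial_S\Psi=SB\Psi$ with $\Psi(y',0)=I$. Then, $\Psi,\Psi^{-1}\in\cO$.

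Assume $U_i,V_i\in\cO$ for $i<l$, so that $R_l\in\cO$. Write $V_l=v_0+S\Psi Y$, where $v_0(y')$ is the constant term of $V_l$ and $Y$ is a formal series. Then, \eqref{eq-Vl} becomes
$$(l-1+nS\partial_S)Y=\Psi^{-1}\,\frac{R_l-(l-1-n-nS^2B)v_0}{S}.$$
The numerator vanishes at $S=0$, by \eqref{eq-Vl}. Hence, the right-hand side belongs to $\cO$, and so do $Y$ and $V_l$. By \eqref{eq-UV}, $U_l\in\cO$.

{\it Step 3. Summation in $t$.} We use Borel's construction, as in \cite{HJ}, but cut off only the variable $t$. Take $\eta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and compact sets $K_l$ exhausting $\mathcal D$. Choose $\Lambda_l\ge1$ so large that $t^l\eta(\Lambda_lt)U_l$ has norm at most $2^{-l}$ in $C^{l-1}(K_l\times\R)$. Then,
$$U^*=\varphi+\sum_{l\ge1}t^l\eta(\Lambda_lt)U_l(y',S)$$
is smooth and is holomorphic in $S$. For $y'\in B'_{R_0}$ and small $t$, the function $U^*(y',t,t^n\log t)$ has the same differentiable expansion as $u$. Hence, their difference $f$ vanishes to infinite order at $t=0$, with all its derivatives. For small $\delta$, the function $U=U^*+\eta(t/\delta)f(y',|t|)$ satisfies \eqref{eq-U}.

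Finally, distinct monomials $t^lS^j$ give distinct functions $t^{l+jn}(\log t)^j$. Hence, \eqref{eq-U} determines the Taylor series of any smooth $U$ at $t=S=0$. In particular, the Taylor series of $\partial_tU(y',0,S)$ is $U_1$. By \eqref{eq-top}, its radius of convergence is $1/\kappa$.
\end{proof}

We end this section with two consequences. The first strengthens the last assertion of \cite[Theorem 1.2]{HJ}. For $n=3$, compare \cite[Corollary 1.8]{JX1}.

\begin{cor}
Let $u$ be a solution with $\varphi\in C^{n+1,\alpha}(B_R')$. If $c_{n+1,1}=0$ in $B_R'$, then $\varphi$ is real analytic, and $u\in C^\infty(\bar B_{R_0}^+)$ for any $R_0<R$.
\end{cor}

\begin{proof}
By Lemma \ref{lem-obstruction}, $\varphi$ is a $C^{n+1,\alpha}$ solution of an analytic elliptic system of order $n+1$. Such solutions are analytic, by Morrey \cite{Mo}. In the proof above, we have $U_1=V_1=0$ and $B=0$. Since $l-1-n+nj>0$ for $l\ge2$ and $j\ge1$, \eqref{eq-Vl} and \eqref{eq-UV} show inductively that all $V_l$ and $U_l$ are independent of $S$. Hence, so is $U$.
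\end{proof}

\begin{cor}\label{cor-orders}
Let $u$ be a solution with $d=1$ and $\varphi$ smooth. Assume $D\varphi(0)=0$, $\Delta\varphi(0)\ne0$, and $c_{n+1,1}(0)\ne0$. Then, $c_{I_j,j}(0)\neq0$ for every $j\ge1$.
\end{cor}

\begin{proof}
For odd $j$, this is \eqref{eq-top}. At $y'=0$, the coefficient of $t$ in \eqref{eq-ODE} is
$$(1-n+nS\partial_S-3nV_1^2)V_2=-(1+V_1^2)\Delta\varphi.$$
With $V_2=(1-\kappa^2S^2)^{-3/2}Z$, it becomes
$$(1-n+nS\partial_S)Z=-\Delta\varphi\,\sqrt{1-\kappa^2S^2}.$$
Hence, all even Taylor coefficients of $Z$ are positive multiples of $\Delta\varphi(0)$, and the odd ones vanish. The same then holds for $V_2$ and $U_2$. Thus, $c_{jn+2,j}(0)\ne0$ for even $j$.
\end{proof}

\begin{remark}
By \cite{Lin}, the boundary of any smooth bounded uniformly convex domain in $\R^n$ bounds a minimal hypersurface which is locally given by a solution. By Lemma \ref{lem-obstruction}, a small perturbation of the boundary achieves the assumptions of Corollary \ref{cor-orders}. Hence, for noninteger $\gamma$, neither the number $m$ in \eqref{eq-lossless} nor the orders in \eqref{eq-vanish} can be improved.
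\end{remark}

\appendix

\section{Calculus Lemmas}

In this appendix, we collect the facts about $\Lambda^{\gamma,b}$ used above. They are of a classical nature. We set $k=[\gamma]$ and $\omega=\omega_{\gamma,b}$, with $\gamma>0$.

\begin{lemma}\label{lem-dyadic}
A function $f$ belongs to $\Lambda^{\gamma,b}$ if and only if, locally, $f=\sum_{i\ge0}f_i$, with
\be\label{eq-dyadic}
|D^\mu f_i|\le C_\mu2^{i\mu}\omega(2^{-i})\quad\text{for all }\mu\ge0.
\ee
If $f\in\Lambda_c^{\gamma,b}(\R^n)$, its Littlewood-Paley pieces satisfy \eqref{eq-dyadic} in $\R^n$.
\end{lemma}

\begin{proof}
Let $\rho\in C_c^\infty$ be a mollifier which reproduces polynomials of degree at most $k$. For $f\in\Lambda^{\gamma,b}$, the differences of $\rho_r*f$ at consecutive dyadic scales satisfy \eqref{eq-dyadic}. Conversely, on a ball of radius $s$, we replace $f_i$ by its Taylor polynomial of degree $k$ if $2^{-i}\ge s$, and by zero otherwise. By \eqref{eq-omega}, the total error is at most $C\omega(s)$.

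If $f$ has compact support, the decomposition is global. The Littlewood-Paley projection to the frequency $2^l$, applied to $f_i$, is bounded by $C\min\{1,2^{(i-l)(k+1)}\}\omega(2^{-i})$. We sum over $i$ and apply Bernstein's inequality.
\end{proof}

By Lemma \ref{lem-dyadic}, $\Lambda^{\gamma,b}$ is preserved by multiplication by smooth functions and by restriction to hyperplanes, and it is contained in $C^{\gamma'}$ for noninteger $\gamma'<\gamma$. For $\gamma>1$, differentiation maps it into $\Lambda^{\gamma-1,b}$. With Taylor's formula, it follows that $\Lambda^{\ell+\alpha,b}$ consists of the $C^\ell$ functions whose derivatives of order $\ell$ have, locally, the modulus of continuity $C\omega_{\alpha,b}$.

\begin{lemma}\label{lem-log}
If $f\in\Lambda_c^{\gamma,b}(\R^n)$, then, for any $y\in\R^n$ and $s\in(0,1]$,
$$\osc_k(\cL f+f\log s;B_s(y))\le C\omega(s).$$
In particular, $\cL f\in\Lambda^{\gamma,b+1}(\R^n)$.
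\end{lemma}

\begin{proof}
Let $f_i$ be the Littlewood-Paley pieces of $f$. For $i\ge1$, the symbol $\log(2^{-i}|\xi|)$ agrees on the spectrum of $f_i$ with a dilate of a fixed function in $C_c^\infty$. Hence, $(\cL+\log2^{-i})f_i$ satisfies \eqref{eq-dyadic}. This also holds for $i=0$, since $\log|\xi|\,\widehat{f_0}$ is integrable and has compact support. Therefore,
$$|D^\mu(\cL+\log s)f_i|\le C_\mu\big(1+|\log(2^is)|\big)2^{i\mu}\omega(2^{-i}).$$
We now sum as in the proof of Lemma \ref{lem-dyadic}. The additional factor is absorbed by \eqref{eq-omega}.
\end{proof}

\begin{lemma}\label{lem-Schauder}
Let $\gamma=2q+\gamma_0$, with $q\ge1$ an integer and $\gamma_0>0$. Let $\mathcal E=\sum_{|\beta|=2q}a_\beta\partial^\beta$ be such that $\sum a_\beta\xi^\beta$ is the $q$-th power of a positive definite quadratic form, and assume $a_\beta\in C^{\gamma_0+\eta}$ for some $\eta>0$. If $\phi\in C^{2q,\alpha}$ for some $\alpha>0$ and $\mathcal E\phi\in\Lambda^{\gamma_0,b}$, then $\phi\in\Lambda^{\gamma,b}$.
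\end{lemma}

\begin{proof}
We decrease $\eta$ so that $\eta<\gamma_0$, $\gamma+\eta<k+1$, and $\gamma\pm\eta$ are not integers. On a small ball, $\mathcal E$ is a perturbation of a power of a constant coefficient Laplacian. By the Schauder theory \cite{ADN}, its homogeneous Dirichlet problem has a solution operator $T$ which is bounded from $C^{\gamma_0\pm\eta}$ to $C^{\gamma\pm\eta}$, for both signs. Write $f=\mathcal E\phi=\sum f_i$ as in Lemma \ref{lem-dyadic}. Then, $\|f_i\|_{C^{\gamma_0\pm\eta}}\le C2^{\pm i\eta}(1+i)^b$. By Taylor's formula,
$$\osc_k(Tf_i;B_s(y))\le Cs^\gamma(1+i)^b\min\{(2^is)^\eta,(2^is)^{-\eta}\}.$$
Summing over $i$, we get $Tf\in\Lambda^{\gamma,b}$. Finally, $\mathcal E(\phi-Tf)=0$, so $\phi-Tf\in C^{\gamma+\eta}$ by the interior Schauder regularity.
\end{proof}

\end{document}
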